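\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\UU}{{\rm U(1)}}
\newcommand{\id}{{\rm id}}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}
\newcommand{\brt}{\mathbin{\bar\rtimes}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[T-Duality from the Weyl Relations]{Non-Commutative T-Duality from the Weyl Relations\\
{\footnotesize A Short Proof of the Duality for Polarisable Pairs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Echterhoff and Schneider that the crossed
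product is a duality between polarisable NC pairs and polarisable NC dual pairs.
The dual cocycles appear as the exact multipliers of two products of Weyl operators.
This replaces the computation of Mackey obstructions and cohomology classes on which
the original proof rests.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological T-duality exchanges circle bundles that carry a class in third integral
cohomology. In the C*-algebraic picture, which goes back to Raeburn and Rosenberg
\cite{RR}, such a bundle is encoded by a continuous-trace algebra with an action of
$\R$, and the dual is the crossed product. For tori of higher dimension, Mathai and
Rosenberg \cite{MR1,MR2} found that the fibres of the crossed product may be stable
non-commutative tori. Echterhoff and Schneider \cite{ES} then built a theory in which
such fibres occur before as well as after dualising, for any locally compact abelian
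group $G$ with a discrete co-compact subgroup $N$. Their objects, the
\emph{polarisable NC pairs}, are described locally by a cocycle $\omega$ on $G$ and a
cocycle $\hat\omega$ on $\widehat G$. Their main theorem
\cite[Theorem 4.8]{ES}\footnote{Numbers in \cite{ES} refer to the arXiv version.}
says that the crossed product is an object of the same kind for
$(\widehat G,N^\perp)$, and it gives formulas for the new cocycles.

The proof in \cite{ES} uses Green's imprimitivity theorem and the Stone--von Neumann
theorem to arrive at an action of $G\times\widehat G$ on a bundle of compact
operators. We keep this reduction. Most of the work in \cite{ES} comes after it.
The Mackey obstruction of the action is determined by a stabilisation and an exterior
equivalence (Steps 3 and 4 there). It is brought into the required form by inverting
a matrix of homomorphisms and passing through a long chain of cohomologous cocycles
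(Lemmas 3.4 and 3.6). That chain then has to be re-examined for cocycles with values
in continuous functions (Remark 3.7 and Step 5).

We replace all of this by one observation. Let $U$ and $V$ be projective
representations of $G$ and $\widehat G$, with multipliers $\omega$ and $\hat\omega$,
which satisfy the Weyl commutation relation. If $h:G\to\widehat G$ is the
antisymmetrisation of $\omega$, then $P(g):=U(g)^*V(-hg)$ commutes with $U$. So
\[
V(-hg)=U(g)P(g)
\]
is a product of commuting factors, and the multiplier of $P$ is the quotient of two
known multipliers. This quotient is exactly the inverse of the first dual cocycle.
Exchanging $U$ and $V$ gives the second. The unitaries so obtained implement the
action in question, and they visibly depend continuously on parameters. They also
give the polarisation of the dual, which is left implicit in \cite{ES}.

Two ideas behind this argument are older. Passing to the Weyl operators that commute
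with a given subgroup is the principle of Rieffel's Heisenberg modules
\cite[Section 2]{Ri}. It is also well known that Weyl operators implement the dual
action; compare \cite[Lemma 3.3.5]{E2}. What we add is the factorisation above, which
fixes the phases so that no cohomology class remains to be computed. No result of
\cite{ES}, \cite{Ri} or \cite{E2} is used.

Section \ref{SecPrelim} fixes notation and puts two standard facts on crossed
products into the form we need. Section \ref{SecPoint} contains the observation just
described, and section \ref{SecGlobal} deduces the theorem.

\section{Notation and Preliminaries}\label{SecPrelim}

\subsection{Abelian Groups and 2-Cocycles}
All spaces are second countable, locally compact and Hausdorff, and so are the
abelian groups $G,H,L$. We fix a discrete co-compact subgroup $N\subset G$, with
annihilator $N^\perp\subset\widehat G$. The dual of a homomorphism $f$ is written
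$f^t$.

Cocycles are normalised Borel 2-cocycles, and
$\partial c(l,m):=c(l)c(m)c(l+m)^{-1}$. For $\tau\in Z^2(L,\UU)$, a
\emph{$\tau$-representation} is a unitary-valued Borel map $Z$ with
$Z(l)Z(m)=\tau(l,m)Z(l+m)$. The homomorphism $h_\tau:L\to\widehat L$ given by
$\lk h_\tau l,m\rk=\tau(l,m)\tau(m,l)^{-1}$ depends only on the class $[\tau]$.
Directly from the definition,
\begin{equation}\label{EqRules}
h_{\tau\tau'}=h_\tau+h_{\tau'},\qquad h_\tau^t=-h_\tau,\qquad
h_{f^*\tau}=f^th_\tau f.
\end{equation}

A family of homomorphisms, cochains or representations, indexed by the points $x$ of
a space $X$, is \emph{continuous} if it is jointly continuous in $x$ and the group
variables. Here unitaries carry the strong topology. A continuous family of
isomorphisms is \emph{bicontinuous} if the family of inverses is continuous too.
By the exponential law, a family of homomorphisms $f_x$ is continuous if and only if
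$\lk f_xl,\chi\rk$ is continuous in $(x,l,\chi)$. So continuity passes from $f$ to
$f^t$ and from $\tau$ to $h_\tau$.

If $c:L\to C(X,\UU)$ is Borel and $\partial c$ is continuous, then $c$ is continuous.
Indeed, $l\mapsto(c(l)^{-1},l)$ is a Borel homomorphism into the central extension
$C(X,\UU)\times_{\partial c}L$ with the product topology, and Borel homomorphisms
between Polish groups are continuous \cite[Theorem 9.10]{Ke}.

\subsection{Crossed Products and Twisted Group Algebras}
We refer to \cite{W} for crossed products and $C_0(X)$-algebras. All actions,
isomorphisms and Morita equivalences ($\sim$) of $C_0(X)$-algebras are understood to
be $C_0(X)$-linear. Crossed products commute with restriction to closed subsets of
$X$, and the norm of a $C_0(X)$-algebra is the supremum of the fibre norms. An
equivariant Morita equivalence induces one between the crossed products, which is
equivariant for the dual actions \cite{Co}. We write $\K$ for the compact operators
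on the Hilbert space at hand.

For $\tau\in Z^2(L,C(X,\UU))$, let $C_0(X)\rtimes_\tau L$ be the enveloping
C*-algebra of $L^1(L,C_0(X))$ with the operations
\[
(f*f')(l)=\int_Lf(m)f'(l-m)\tau(m,l-m)\,dm,\qquad
f^\star(l)=\overline{\tau(l,-l)f(-l)}.
\]
Its fibres are the algebras $\C\rtimes_{\tau_x}L$, and the dual action of
$\widehat L$ multiplies functions by characters. Multiplication by a cochain $c$ is
an equivariant isomorphism from the algebra of $\partial c\cdot\tau$ onto that of
$\tau$.

The first fact we need is the usual untwisting of a projectively inner action
(cf.\ \cite{PR}), combined with a change of variable.

\begin{lem}\label{LemUntwist}
Let $\tau\in Z^2(L,C(X,\UU))$ be continuous, let $Z$ be a continuous family of
$\tau_x^{-1}$-representations, and let $\kappa$ be a bicontinuous family of
measure-preserving automorphisms of $L$. Let $\beta$ be an action of $L$ on
$C_0(X,\K)$ whose fibre actions satisfy $\beta^x_{\kappa_xl}=\Ad Z_x(l)$. Then
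$(\Psi f)(x,l):=f(x,\kappa_xl)Z_x(l)$ defines an isomorphism
\[
\Psi:C_0(X,\K)\rtimes_\beta L\longrightarrow\K\otimes(C_0(X)\rtimes_\tau L).
\]
\end{lem}

\begin{proof}
The map $\Psi$ is a bijection of $C_c(X\times L,\K)$, which is dense in both
algebras. So it suffices to see that it gives an isomorphism in each fibre.
Substituting $\kappa_x$ identifies $\K\rtimes_{\beta^x}L$ with
$\K\rtimes_{\Ad Z_x}L$. Right multiplication by $Z_x$ is then an isometric
$*$-isomorphism of the $L^1$-algebras, because
$Z_x(m)^*Z_x(l)=\tau_x(m,l-m)Z_x(l-m)$.
\end{proof}

The second fact is Green's imprimitivity theorem \cite{Gr}, \cite[Theorem 4.22]{W}.
For an action $\beta$ of $H$ on a C*-algebra $C$ and a closed subgroup
$\Lambda\subset H$, it says that $C_c(H,C)$ completes to an equivalence bimodule
between $C_0(H/\Lambda,C)\rtimes H$ (diagonal action) and $C\rtimes_\beta\Lambda$,
with inner products
\begin{align*}
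{}_\bullet\lk\xi,\eta\rk(z,y+\Lambda)
&=\int_\Lambda\xi(y+\lambda)\,\beta_z\big(\eta(y+\lambda-z)^*\big)\,d\lambda,\\
\lk\xi,\eta\rk_\bullet(\lambda)
&=\int_H\beta_{-y}\big(\xi(y)^*\eta(y+\lambda)\big)\,dy.
\end{align*}
The following reformulation is known (see \cite{E1,Ka}); we include its derivation.

\begin{lem}\label{LemGreen}
Let $\sigma\in Z^2(H,C(X,\UU))$ be continuous, and let $\delta$ be the dual action on
$C_0(X)\rtimes_\sigma H$. There is an $\widehat H$-equivariant Morita equivalence
\[
C_0(X)\rtimes_\sigma\Lambda\ \sim\
(C_0(X)\rtimes_\sigma H)\rtimes_\delta\Lambda^\perp,
\]
where $\widehat H$ acts dually on the left, and by $\delta$ on the coefficients on
the right.
\end{lem}

\begin{proof}
Multiplying $\xi$ and $\eta$ by a character $w\in\widehat H$ multiplies the two inner
products by $\lk w,z\rk$ and $\lk w,\lambda\rk$. So Green's equivalence is
equivariant for the dual actions. The Fourier transform
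$C_0(H/\Lambda)\cong C^*(\Lambda^\perp)$ identifies $C_0(H/\Lambda,C)\rtimes H$ with
$(C\rtimes_\beta H)\rtimes_{\hat\beta}\Lambda^\perp$, and the dual action with
$\hat\beta$ on the coefficients. Now take $C=C_0(X,\K(L^2(H)))$ and
$\beta^x=\Ad R_x$, for the regular $\sigma_x^{-1}$-representations
$(R_x(z)\xi)(y)=\sigma_x(z,y-z)^{-1}\xi(y-z)$. Apply Lemma \ref{LemUntwist} with
$\kappa=\id$ to $\Lambda$ and to $H$. Both isomorphisms respect the dual actions,
which are trivial on the factor $\K$, so this factor can be dropped.
\end{proof}

\section{The Weyl Relations -- Duality over a Point}\label{SecPoint}

\subsection{Transversality and the Dual Cocycles}
From now on $H:=\widehat G\times G$. We identify $\widehat H$ with
$G\times\widehat G$ by $\lk(g,\chi),(\psi,k)\rk=\lk g,\psi\rk\lk\chi,k\rk$.
For cocycles $\omega$ on $G$ and $\hat\omega$ on $\widehat G$ put
\[
h:=h_\omega,\qquad\hat h:=h_{\hat\omega},\qquad\phi:=\id_G+\hat hh,\qquad
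\hat\phi:=\id_{\widehat G}+h\hat h=\phi^t.
\]
The following notions are those of \cite[Section 3.2]{ES}.

\begin{defi}\label{DefCocycles}
\begin{enumerate}
\item Cocycles on $H$ and on $\widehat H$ are defined by
\begin{align*}
(\hat\omega\wedge\omega)\big((\chi,g),(\psi,k)\big)
&:=\hat\omega(\chi,\psi)\,\lk g,\psi\rk\,\omega(g,k),\\
(\omega\vee\hat\omega)\big((g,\chi),(k,\psi)\big)
&:=\omega(g,k)\,\lk\chi,k\rk\,\hat\omega(\chi,\psi).
\end{align*}
For $\omega=1$, $\hat\omega=1$ these are the \emph{Heisenberg cocycles} $\wedge$ and
$\vee$.
\item The cocycles $\omega$ and $\hat\omega$ are \emph{transverse} if $\phi$ is an
automorphism with $\phi(N)=N$. By duality this holds if and only if $\hat\phi$ is an
automorphism with $\hat\phi(N^\perp)=N^\perp$.
\item The \emph{dual cocycles} of a transverse pair are
\[
\omega\rtimes\hat\omega:=\omega\cdot h^*\hat\omega^{-1},\qquad
\hat\omega\brt\omega:=(\hat\phi^{-1})^*\big(\hat\omega\cdot\hat h^*\omega^{-1}\big).
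\]
\end{enumerate}
\end{defi}

For a transverse pair we abbreviate
\[
\omega':=\omega\rtimes\hat\omega,\qquad\hat\omega':=\hat\omega\brt\omega,\qquad
\sigma:=\hat\omega\wedge\omega,\qquad\sigma':=\omega'\vee\hat\omega'.
\]
By \eqref{EqRules} we have $h_{\omega'}=h+h\hat hh=h\phi$ and
$h_{\hat\omega'}=\phi^{-1}(\hat h\hat\phi)\hat\phi^{-1}=\phi^{-1}\hat h$. Hence, as
in \cite[Lemma 3.11]{ES}, the dual cocycles are again transverse:
\begin{equation}\label{EqTransverse}
\id_G+h_{\hat\omega'}h_{\omega'}=\phi^{-1}(\id_G+\hat hh)\phi=\phi.
\end{equation}

\subsection{The Dual Weyl Relations}
Let $W$ be a $\sigma$-representation of $H$. Then $W(\chi,g)=V(\chi)U(g)$, where
$U(g):=W(0,g)$ is an $\omega$-representation, $V(\chi):=W(\chi,0)$ is an
$\hat\omega$-representation, and
\[
U(g)V(\chi)=\lk g,\chi\rk\,V(\chi)U(g).
\]
Say that a unitary $T$ \emph{implements} $w=(g,\chi)\in\widehat H$ if
$TW(z)T^*=\lk w,z\rk W(z)$ for all $z\in H$, that is, if
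\[
TV(\psi)T^*=\lk g,\psi\rk V(\psi)\quad\text{and}\quad TU(k)T^*=\lk\chi,k\rk U(k)
\]
for all $\psi$ and $k$. Products implement sums, and $W(z)$ implements $h_\sigma z$.
By the relations above, $U(g)$ implements $(g,hg)$ and $V(\chi)$ implements
$(\hat h\chi,-\chi)$. Thus
\begin{equation}\label{EqHsigma}
h_\sigma(\chi,g)=(g+\hat h\chi,\ hg-\chi).
\end{equation}

\begin{prop}\label{PropWeyl}
Let $\omega$ and $\hat\omega$ be transverse bicharacters, and put
\[
P(g):=U(g)^*V(-hg),\quad Q(\chi):=V(\chi)^*U(\hat h\chi),\quad
Z(g,\chi):=P(g)Q(\hat\phi^{-1}\chi).
\]
Then $Z$ is a $(\sigma')^{-1}$-representation of $\widehat H$, and $Z(g,\chi)$
implements
\[
\kappa(g,\chi):=(-\phi g,\chi).
\]
\end{prop}

\begin{proof}
By \eqref{EqHsigma}, $P(g)$ implements $(-\phi g,0)$ and $Q(\chi)$ implements
$(0,\hat\phi\chi)$. This proves the second claim. It also shows that every $P(g)$
commutes with $U(G)$ and every $Q(\chi)$ commutes with $V(\widehat G)$. So we can
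compare multipliers in
\[
V(-hg)=U(g)P(g)\qquad\text{and}\qquad U(\hat h\chi)=V(\chi)Q(\chi),
\]
and we find
\begin{align*}
P(g)P(k)&=\omega(g,k)^{-1}\,\hat\omega(-hg,-hk)\,P(g+k),\\
Q(\chi)Q(\psi)&=\hat\omega(\chi,\psi)^{-1}\,\omega(\hat h\chi,\hat h\psi)\,
Q(\chi+\psi).
\end{align*}
The two minus signs cancel in the bicharacter $\hat\omega$. Hence $Z(\cdot,0)$ and
$Z(0,\cdot)$ have the multipliers $(\omega')^{-1}$ and $(\hat\omega')^{-1}$. Finally,
$Z(0,\chi)$ implements $(0,\chi)$, so
$Z(0,\chi)P(k)=\lk\chi,k\rk^{-1}P(k)Z(0,\chi)$. These are the three factors of
$(\sigma')^{-1}$.
\end{proof}

\begin{exa}
Let $G=\R^2$ and $N=\Z^2$. Let $\omega(g,k)=\exp(2\pi i\theta g_2k_1)$, and define
$\hat\omega$ in the same way with a parameter $\hat\theta$. Then
$\phi=(1-\theta\hat\theta)\id$, so transversality means
$\theta\hat\theta\in\{0,2\}$. The classes of the dual cocycles have the parameters
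$(\theta,\hat\theta)$ in the first case and $(-\theta,-\hat\theta)$ in the second, in
agreement with \cite[Section 3.4]{ES}.
\end{exa}

\section{Non-Commutative T-Duality over a Base Space}\label{SecGlobal}

\subsection{Charts and Polarisations}
We collect \cite[Definitions 4.2, 4.4 and 4.6]{ES} into one definition.

\begin{defi}\label{DefPair}
Let $B$ be a space, and let $A$ be a separable stable $C_0(B)$-algebra with an action
$\alpha$ of $G$.
\begin{enumerate}
\item A \emph{transverse chart} $(O,\hat\omega,\omega)$ consists of an open set
$O\subset B$ with closure $X$, point-wise transverse cocycles
$\hat\omega\in Z^2(\widehat G,C(X,\UU))$ and $\omega\in Z^2(G,C(X,\UU))$, and Morita
equivalences
\[
A|_X\sim C_0(X)\rtimes_{\hat\omega}N^\perp,\qquad
(A\rtimes_\alpha G)|_X\sim C_0(X)\rtimes_{\hat\omega\wedge\omega}(N^\perp\times G),
\]
the second of which is equivariant for the dual $\widehat G$-actions.
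\item A \emph{polarisation} of the chart is a bicontinuous family
$(\varphi_x)_{x\in X}$ of automorphisms of $H$ with
$[\hat\omega\wedge\omega]=\varphi^*[\wedge]$ in $H^2(H,C(X,\UU))$.
\item A \emph{polarisable atlas} is a covering of $B$ by transverse charts that admit
polarisations. If there is one, $(A,\alpha)$ is a \emph{polarisable NC pair}.
\item \emph{Polarisable NC dual pairs} are the same objects for
$(\widehat G,N^\perp)$ in place of $(G,N)$. This exchange turns $\wedge$ into $\vee$.
\end{enumerate}
\end{defi}

\begin{rem}\label{RemReps}
Only the classes of the cocycles matter in this definition. Restricting
$[\hat\omega\wedge\omega]=\varphi^*[\wedge]$ to the two factors of $H$ shows that
$[\omega]$ and $[\hat\omega]$ are represented by continuous families of bicharacters.
As in Step 5 of the proof in \cite{ES}, the dual cocycles are formed point-wise from
such representatives. (Substituting $h_x$ into a merely Borel cocycle need not give a
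continuous function of $x$.) Any other continuous representatives give the same dual
classes: they differ by coboundaries of continuous cochains, and these can be pulled
back along $h$, $\hat h$ and $\hat\phi^{-1}$, which are continuous by Step 1 below.
\end{rem}

\subsection{The Duality Theorem}
C*-dynamical systems over spaces form a 2-category. A morphism from $A$ over $B$ to
$A'$ over $B'$ is a continuous map $f:B\to B'$ with an equivariant equivalence
bimodule between $A$ and $f^*A'$, and the 2-morphisms are isomorphisms of bimodules.
Crossed products are compatible with bimodules and pullbacks. Takai's theorem
\cite[Theorem 7.1]{W} gives a natural, $C_0(B)$-linear and equivariant isomorphism
\[
(A\rtimes_\alpha G\rtimes_{\hat\alpha}\widehat G,\ \hat{\hat\alpha})\cong
(A\otimes\K(L^2(G)),\ \alpha\otimes\Ad\rho),
\]
with $\rho$ the regular representation, and the right-hand side is equivalent to
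$(A,\alpha)$ via $A\otimes L^2(G)$. So $\_\rtimes G$ and $\_\rtimes\widehat G$ are
inverse to each other up to natural equivalence.

\begin{thm}[{\cite[Theorem 4.8]{ES}}]\label{ThmMain}
The functor $\_\rtimes G$ restricts to a duality between the full sub-2-categories of
polarisable NC pairs and of polarisable NC dual pairs. If
$(O_i,\hat\omega_i,\omega_i)_{i\in I}$ is a polarisable atlas for $(A,\alpha)$, then
$(O_i,\omega_i\rtimes\hat\omega_i,\hat\omega_i\brt\omega_i)_{i\in I}$ is a
polarisable atlas for $(A\rtimes_\alpha G,\hat\alpha)$.
\end{thm}

\begin{proof}
Fix a chart $(O,\hat\omega,\omega)$ with closure $X$ and polarisation $\varphi$. By
Remark \ref{RemReps} we take $\omega$ and $\hat\omega$ to be continuous families of
bicharacters, and we use the notation of section \ref{SecPoint} point-wise. Then
$\sigma=\partial c\cdot\varphi^*\wedge$ for a cochain $c$, which is automatically
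continuous.

\medskip\noindent
{\bf Step 1: Continuity.}
The families $h$, $\hat h$ and $\phi$ are continuous, and
$h_\sigma=\varphi^th_\wedge\varphi$ is bicontinuous, because
$h_\wedge(\chi,g)=(g,-\chi)$ is an isomorphism. By \eqref{EqHsigma} we have
$h_\sigma(hg,g)=(\phi g,0)$, so $\phi^{-1}k$ is the second component of
$h_\sigma^{-1}(k,0)$. Hence $\phi$, $\hat\phi=\phi^t$ and $\kappa$ are bicontinuous,
and $\omega'$ and $\hat\omega'$ are continuous.

\medskip\noindent
{\bf Step 2: The Weyl operators.}
Let $\pi$ be the $\wedge$-representation of $H$ on $L^2(G)$ given by
$(\pi(\chi,g)\xi)(k)=\lk k,\chi\rk\xi(k+g)$. The Stone--von Neumann theorem
\cite[Theorem 4.24]{W} says that its integrated form is an isomorphism of
$\C\rtimes_\wedge H\cong C_0(G)\rtimes G$ onto $\K$. Now
\[
W_x(z):=c_x(z)\,\pi(\varphi_xz)
\]
is a continuous family of $\sigma_x$-representations. Its integrated form is that of
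$\pi$, preceded by the map $f_x\mapsto m(x)\,(c_xf_x)\circ\varphi_x^{-1}$, where
$\int F(\varphi_xz)\,dz=m(x)\int F(z)\,dz$. Since $\varphi$ is bicontinuous, $m$ is
continuous and this map is a bijection of $C_c(X\times H)$. In each fibre it is an
isomorphism $\C\rtimes_{\sigma_x}H\cong\C\rtimes_\wedge H$. So $W$ identifies
\[
C_0(X)\rtimes_\sigma H=C_0(X,\K).
\]
The dual action $\delta$ is determined by $\delta^x_w(W_x(z))=\lk w,z\rk W_x(z)$.
Therefore Proposition \ref{PropWeyl} yields $(\sigma'_x)^{-1}$-representations $Z_x$
with
\begin{equation}\label{EqInner}
\delta^x_{\kappa_xw}=\Ad Z_x(w),\qquad w\in\widehat H.
\end{equation}
By Step 1 and their defining formula, they form a continuous family.

\medskip\noindent
{\bf Step 3: The dual chart.}
The annihilator of $N^\perp\times G$ in $\widehat H$ is $N\times0$. So the given chart
and Lemma \ref{LemGreen} provide a $\widehat G$-equivariant Morita equivalence
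$(A\rtimes_\alpha G)|_X\sim C_0(X,\K)\rtimes_\delta N$, to which we may also apply
$\_\rtimes\widehat G$. By transversality, $\kappa_x$ restricts to automorphisms of
$N\times0$ and of $N\times\widehat G$. These preserve Haar measure since $N$ is
discrete. By \eqref{EqInner}, Lemma \ref{LemUntwist} applies to both subgroups, and
we obtain
\begin{align*}
(A\rtimes_\alpha G)|_X&\sim C_0(X,\K)\rtimes_\delta N
\sim C_0(X)\rtimes_{\omega'}N,\\
(A\rtimes_\alpha G\rtimes_{\hat\alpha}\widehat G)|_X
&\sim C_0(X,\K)\rtimes_\delta(N\times\widehat G)
\sim C_0(X)\rtimes_{\omega'\vee\hat\omega'}(N\times\widehat G).
\end{align*}
The second line is equivariant for the dual $G$-actions, because $\kappa$ leaves the
$\widehat G$-coordinate unchanged. Together with \eqref{EqTransverse}, this says that
$(O,\omega',\hat\omega')$ is a transverse chart for $(A\rtimes_\alpha G,\hat\alpha)$.

\medskip\noindent
{\bf Step 4: The dual polarisation.}
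By construction $Z_x(w)$ is a scalar multiple of some $W_x(z)$. Comparing the
elements which they implement gives $z=h_{\sigma_x}^{-1}\kappa_xw$. So for the
bicontinuous family $\vartheta:=\varphi h_\sigma^{-1}\kappa:\widehat H\to H$ we have
$Z_x(w)=e_x(w)\,\pi(\vartheta_xw)$, with a scalar function $e$ which is continuous
because $Z$ and $\pi\circ\vartheta$ are. Hence $[\sigma']=-\vartheta^*[\wedge]$.
Let $s:H\to\widehat H$ be the flip. Then $\wedge\cdot s^*\vee$ is the coboundary of
$(\chi,g)\mapsto\lk g,\chi\rk^{-1}$. Thus $[\sigma']=(s\vartheta)^*[\vee]$, and
$s\vartheta$ is a polarisation of the dual chart.

\medskip
It remains to collect the results. The algebra $A\rtimes_\alpha G$ is separable. It
is stable, because stability means that the multiplier algebra contains a sequence of
isometries whose range projections sum strictly to $1$, and the non-degenerate map
$A\to{\rm M}(A\rtimes_\alpha G)$ preserves such sequences. So $\_\rtimes G$ sends
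polarisable NC pairs to polarisable NC dual pairs, with the stated atlas. The same
statement for $(\widehat G,N^\perp)$ shows that $\_\rtimes\widehat G$ maps in the
opposite direction, and the two functors are mutually inverse by Takai's theorem.
\end{proof}

\begin{rem}
Over a point, \cite[Theorem 3.12]{ES} gives a duality for arbitrary transverse Borel
cocycles, with no polarisation. The same argument covers this case. Lemmas
\ref{LemUntwist} and \ref{LemGreen} then hold with $L^1$-functions in the proof of
the former. In Proposition \ref{PropWeyl} the bicharacter property served only to
cancel two signs. These do not affect the class of $\omega'$, since $h_\tau$
determines $[\tau]$ for scalar cocycles \cite{BK}. The map $h_\sigma$ is surjective
because its range contains that of $\kappa$, and it is injective because
$h_\sigma^t=-h_\sigma$. By \cite[Section 3]{BK} this implies
$\C\rtimes_\sigma H\cong\K$, which supplies the representation $W$ of Step 2. Step 3
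now gives $\C\rtimes_\sigma(N^\perp\times G)\sim\K\otimes(\C\rtimes_{\omega'}N)$. By
the last relation in the proof of Proposition \ref{PropWeyl}, $\chi\in\widehat G$
acts on the right-hand side by $\Ad Z(0,\chi)$ tensored with the dual action of
$\chi|_N$. This is the form required in \cite{ES}.
\end{rem}

\end{document}
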